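\documentclass{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{hypo}[thm]{Hypothesis}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\D}{\mathrm{D}}
\newcommand{\SD}{\mathrm{SD}}
\newcommand{\Q}{\mathrm{Q}}
\newcommand{\End}{\mathrm{End}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Ext}{\mathrm{Ext}}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\m}{\mathfrak{m}}

\begin{document}

\title[Traces and universal deformation rings]{Traces of central elements and universal deformation rings in tame blocks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bleher determined the maximally ordinary modules in non-local tame blocks of finite groups,
together with their universal deformation rings. We give a short proof of her theorem.
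The ring is generated by one central element of the group ring, and its relations
are found by computing traces.
\end{abstract}

\maketitle

\section{Introduction}
\label{s:intro}

Let $G$ be a finite group, let $k$ be an algebraically closed field of characteristic $p>0$, and write
$W$ for the Witt vectors of $k$. When a $kG$-module $V$ has stable endomorphism ring $k$, its lifts
to complete local rings are classified by one $W$-algebra, the universal deformation ring $R(G,V)$.
Bleher and Chinburg \cite{bc} computed these rings for blocks of finite representation type. They
asked whether $R(G,V)$ is always a subquotient of the group ring over $W$ of a defect group.
Tame blocks are the next case, and they already produce rings which are not complete
intersections \cite{bc5}.

Following work on several dihedral and quaternion families \cite{3sim,3quat,2sim}, Bleher \cite{bl}
treated all non-local tame blocks, for the modules that she calls maximally ordinary
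(Definition \ref{def:max}). See \cite{survey} for an exposition and \cite{bls} for further
modules. We give a new proof of her main result \cite[Thm. 1.1]{bl}, with the list of modules
stated in a uniform way.

\begin{thm}
\label{thm:main}
Let $B$ be a non-local block of $kG$ of infinite tame representation type, so that $p=2$, and let
$D$ be a defect group of $B$, of order $2^n$. Then $B$ has a maximally ordinary module if and only if
$n\ge4$. Suppose $n\ge 4$, and let $\mu$ be the Brauer character shared by the irreducible characters
of height $1$ in $B$.
\begin{enumerate}
\item[(a)] For each simple module $S$ occurring exactly once in $\mu$, there are, up to isomorphism,
a unique module $V_S$ with top $S$ and a unique module $V^S$ with socle $S$ whose Brauer
character is $\mu$. These are precisely the maximally ordinary $B$-modules. They are listed in
Proposition $\ref{prop:list}$.
\item[(b)] Let $q_n(t)\in W[t]$ be the monic polynomial of degree $2^{n-2}-1$ attached to $D$ in
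Definition $\ref{def:q}$. If $V$ is maximally ordinary and $R=R(G,V)$, then either
\begin{enumerate}
\item[(i)] $R/2R\cong k[[t]]/(t^{2^{n-2}-1})$ and $R\cong W[[t]]/(q_n(t))$, or
\item[(ii)] $R/2R\cong k[[t]]/(t^{2^{n-2}})$ and $R\cong W[[t]]/(t\,q_n(t),2\,q_n(t))$.
\end{enumerate}
\item[(c)] The ring $R$ is a subquotient ring of $WD$. It is a complete intersection in case
{\rm(i)} and is not one in case {\rm(ii)}.
\end{enumerate}
\end{thm}

The proof in \cite{bl} works with Erdmann's 24 families of basic algebras. It constructs the
universal deformation modulo $2$, computes the endomorphism ring of a quotient of it, lifts that
quotient to $W$, and proves that the lift is free over $W[[t]]/(q_n)$. In case (ii) it also places
the universal deformation modulo $2$ in a $3$-tube of the Auslander--Reiten quiver, and uses Green
correspondence to exclude a lift modulo $4$.

We need none of these steps. A central element $z$ of $WG$ gives a surjection $W[[t]]\to R$, and we
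show that its kernel $\mathfrak a$ satisfies
\begin{equation}
\label{eq:sandwich}
(t\,q_n,\,2\,q_n)\subseteq\mathfrak a\subseteq(q_n).
\end{equation}
The outer ideals have quotient $k$, so this proves (b). The second inclusion holds because $V$ lifts to
each character of height $1$. For the first, we use that an element of $WG$ on which all ordinary
characters vanish has trace zero on every lift of $V$, even over a ring with torsion. Applied to a
central element times a combination of idempotents, this yields relations in $R$ straight from the
decomposition matrix. One such calculation covers all blocks except those with dihedral defect groups
and three simple modules, which need a short supplement. As in \cite{bl}, we rely on the results of
Brauer, Olsson and Erdmann on tame blocks, but we use only a few of Erdmann's relations.

Two ideas are taken from \cite{bl}: building a central element from generalized decomposition numbers,
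and using ramification to recognize it as a generator. The element of $WD$ in Lemma \ref{lem:WD} is also
from there. Helm \cite{helm} has used the center and traces together to compute deformation
rings in another setting. Our trace argument is dual to the fact that $Z(WG)$ maps onto $Z(kG)$, and
Eisele \cite{eisele} has exploited such conditions on the center to lift tame blocks.

Sections \ref{s:prelim} and \ref{s:center} contain general lemmas. Sections \ref{s:tame} and
\ref{s:chars} state what we need about tame blocks and their characters. Theorem \ref{thm:main} is
proved in Section \ref{s:udr}.

\section{Preliminaries}
\label{s:prelim}

Let $F$ be the fraction field of $W$. Ordinary characters take values in an algebraic closure of $F$,
and $\chi^0$ is the restriction of $\chi$ to the $p$-regular elements. We identify simple modules with
their Brauer characters. For a simple $kG$-module $S$, choose a primitive idempotent $e_S\in WG$ with
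$e_SS\neq0$. Then $\chi(e_S)$ is the multiplicity $[\chi^0:S]$. The \emph{top} of a module is its radical
quotient.

Let $R$ be a complete local commutative Noetherian $W$-algebra with residue field $k$. A \emph{lift}
of a $kG$-module $V$ over $R$ is an $RG$-module $U$, free of finite rank over $R$, together with an isomorphism
$k\otimes_RU\cong V$. The $R$-module $e_SU$ is then free of rank $[V:S]$.

Suppose $\End_{kG}(V)=k$. By \cite{mazur}, the functor of isomorphism classes of lifts is represented
by a ring $R(G,V)$. If $\m$ is its maximal ideal, then $\m/(\m^2,p)$ is dual to $\Ext^1_{kG}(V,V)$, which
classifies the lifts over the dual numbers $k[\epsilon]$. Dualizing lifts shows that $R(G,V^*)\cong R(G,V)$.

For a lift $U$ of such a $V$, the map $\End_R(U)/R\to\bigoplus_{g\in G}\End_R(U)$ given by
$f\mapsto(gf-fg)_g$ is a map of free $R$-modules which is injective modulo the maximal ideal. Hence it is
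injective, that is, $\End_{RG}(U)=R$. The center of $WG$ therefore acts on $U$ through a homomorphism
$$\omega_U:Z(WG)\to R,$$
and $\omega_U$ is compatible with change of rings. We write $\omega_\chi$ for the central character of an
irreducible character $\chi$.

The following construction goes back to Thompson \cite{thompson}.

\begin{lemma}
\label{lem:lattice}
Let $\chi$ be an irreducible character with values in a finite extension of $F$ whose valuation ring is
$\mathcal O$, and suppose $[\chi^0:S]=1$. Then there is an $\mathcal OG$-lattice $L(\chi,S)$ with character
$\chi$ whose reduction has top $S$.
\end{lemma}

\begin{proof}
Take the image of $\mathcal OGe_S$ under the central idempotent of $\chi$. It is a torsion-free quotient of
$\mathcal OGe_S$ with character $[\chi^0:S]\,\chi$.
\end{proof}

\section{Generalized decomposition numbers and traces}
\label{s:center}

Let $\sigma\in G$ be a $p$-element. Brauer's generalized decomposition numbers are defined by
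$\chi(\sigma v)=\sum_\varphi d^{\,\sigma}_{\chi\varphi}\,\varphi(v)$. Here $v$ is a $p$-regular element
of $C_G(\sigma)$, and $\varphi$ runs over the irreducible Brauer characters of $C_G(\sigma)$.
If $f_\varphi\in WC_G(\sigma)$ is a primitive idempotent belonging to $\varphi$, we have the standard
formula
\begin{equation}
\label{eq:gdn}
d^{\,\sigma}_{\chi\varphi}=\chi(\sigma f_\varphi).
\end{equation}
Indeed, both sides are additive in the restriction of $\chi$ to $C_G(\sigma)$, and an irreducible constituent
$\psi$ contributes $[\psi^0:\varphi]\,\psi(\sigma)/\psi(1)$ to each.

\begin{dfn}[{\cite[Def. 3.2]{bl}}]
\label{def:max}
An indecomposable module $V$ in a block with defect group $D$ is \emph{maximally ordinary} if its stable
endomorphism ring is $k$ and its Brauer character is $\chi^0$ for an irreducible character $\chi$ with the
following property. For each $\sigma\in D$ of maximal order, some $d^{\,\sigma}_{\chi\varphi}$ lies outside
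$\{0,\pm1\}$.
\end{dfn}

For a class function $\theta$ put $\hat\theta=\sum_{g\in G}\theta(g^{-1})g$. Then
\begin{equation}
\label{eq:hat}
\hat\theta\,h=\sum_{g\in G}\theta(hg^{-1})\,g\qquad(h\in WG).
\end{equation}
For irreducible $\chi$, the element $\hat\chi$ is $|G|/\chi(1)$ times the central idempotent of $\chi$.

In the next two lemmas, $V$ is a $kG$-module with $\End_{kG}(V)=k$ and Brauer character $\mu$, and $U$ is a lift of
$V$ over an arbitrary $R$. We write $\tr_U(x)\in R$ for the trace of $x\in WG$ on $U$.

\begin{lemma}
\label{lem:trace}
\begin{enumerate}
\item[(a)] If $x\in WG$ and $\chi(x)=0$ for all irreducible $\chi$, then $\tr_U(x)=0$.
\item[(b)] Let $\lambda$ be an additive map from virtual Brauer characters to $\mathbb Z$ with
$\lambda(\mu)=1$. Let $y\in Z(WG)$, and suppose $\lambda(\chi^0)=0$ for all irreducible $\chi$ with
$\omega_\chi(y)\ne0$. Then $\omega_U(y)=0$.
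\end{enumerate}
\end{lemma}

\begin{proof}
(a) The character table is invertible, so the coefficients of $x$ sum to zero over each conjugacy class.
Since $\tr_U$ is $W$-linear and constant on conjugacy classes, it vanishes on $x$.

(b) Put $x=y\sum_S\lambda(S)e_S$. Then $\chi(x)=\omega_\chi(y)\lambda(\chi^0)=0$ for all irreducible $\chi$, whereas
$\tr_U(x)=\omega_U(y)\lambda(\mu)=\omega_U(y)$.
\end{proof}

The second lemma is a form of Schur's orthogonality relations.

\begin{lemma}
\label{lem:schur}
Let $L$ be a $WG$-lattice with character $\psi$ such that $\Hom_{kG}(L/pL,V)=0$. If $h\in WG$ annihilates
$L/pL$, then $p^{-1}\hat\psi h$ lies in $WG$ and annihilates $U$.
\end{lemma}

\begin{proof}
Each $\m_R^iU/\m_R^{i+1}U$ is a direct sum of copies of $V$, so $\Hom_{WG}(L,U)=0$. For $u\in U$ and
$\phi\in\Hom_W(L,W)$, the map $v\mapsto\sum_g\phi(g^{-1}v)\,gu$ is a $WG$-homomorphism $L\to U$, hence zero.
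Thus $\sum_g\phi(g^{-1}v)\,g$ annihilates $U$ for all $v\in L$. Now let $v_j$ be a basis of $L$ with dual basis
$\phi_j$, and write $hv_j=pv_j'$. By \eqref{eq:hat},
$p^{-1}\hat\psi h=\sum_j\sum_g\phi_j(g^{-1}v_j')\,g$.
\end{proof}

\section{Tame blocks}
\label{s:tame}

\begin{hypo}
\label{hyp}
From now on, $B$ and $D$ are as in Theorem \ref{thm:main}. We write $A$ for the block of $WG$ lifting $B$, and $l$
for the number of simple $B$-modules.
\end{hypo}

Thus $p=2$, the group $D$ is dihedral, semidihedral or generalized quaternion, and $l\in\{2,3\}$ (see \cite{erd}).
The block containing the duals of the $B$-modules satisfies the same hypothesis with the same $D$.

Suppose $n\ge4$. By \cite{brauer,olsson}, $B$ has four irreducible characters of height $0$ and $2^{n-2}-1$ of
height $1$, and any others have height $n-2$. Those of height $1$ all have the same Brauer character $\mu$.

Let $kQ/I$ be the basic algebra of $B$. The possibilities were determined by Erdmann
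\cite[pp. 294--306]{erd}, and we use the names under which they are displayed in \cite[Sect. 4]{bl}.
We sort them by $\mu$ and by the arrows of $Q$ between the constituents of $\mu$. After relabeling, the simple
modules are $S_0,\dots,S_{l-1}$, with idempotents $e_i=e_{S_i}$. We write $\alpha_i:i\to0$ and $\beta_i:0\to i$ for
arrows, and $\rho$, $\rho'$ for loops at $0$, $1$. Paths are composed from right to left.
$$\begin{array}{clll}
\text{type}&\text{families}&\mu&\text{arrows}\\ \hline
1&\text{all not listed below}&S_0&\rho\\
2&\text{quivers }3\mathcal H,\ 3\mathcal K&S_0+S_1&\alpha_1,\beta_1\\
3&\SD(2\mathcal B)_4,\ \Q(2\mathcal B)_2&S_0+S_1&\alpha_1,\beta_1,\rho,\rho'\\
4&\SD(3\mathcal C)_{2,2}&S_0+S_1+S_2&\alpha_1,\beta_1,\alpha_2,\beta_2,\rho\\
5&\text{quiver }2\mathcal A&2S_0+S_1&\alpha_1,\beta_1,\rho\\
6&\text{quiver }3\mathcal A&2S_0+S_1+S_2&\alpha_1,\beta_1,\alpha_2,\beta_2
\end{array}$$
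We use only the following information about $I$, which is visible in Erdmann's presentations.
\begin{enumerate}
\item[(E1)] In type 3, $\rho\alpha_1=\alpha_1\rho'$, $\beta_1\rho=\rho'\beta_1$ and $\alpha_1\beta_1\in\rho^2k[\rho]$.
In type 4, $\rho\alpha_1=\beta_1\rho=0$ and $\alpha_1\beta_1=\alpha_2\beta_2$.
\item[(E2)] In types 5 and 6, call the paths $\beta_i\alpha_i$, and $\rho^2$ in type 5, \emph{excluded}.
Modulo paths of length $\ge 8$, the ideal $I$ lies in the ideal generated by the excluded paths, and it contains the
$\alpha_i\beta_i\alpha_i$ and, in type 5, $\rho^2$. (The long paths in the relations have length at least
$3\cdot2^{n-2}-1\ge11$.)
\item[(E3)] If $D$ is dihedral and $l=3$, the algebra is $\D(3\mathcal B)_1$, $\D(3\mathcal K)$ or $\D(3\mathcal A)_1$,
of type 1, 2 or 6, respectively. In $\D(3\mathcal K)$ every path through three distinct vertices is zero.
\end{enumerate}
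Some of the families are now known not to occur as blocks, by the classification of finite simple groups
\cite{macgregor}. We do not use this.

\section{Ordinary characters of tame blocks}
\label{s:chars}

\begin{dfn}
\label{def:q}
Let $n\ge4$. Put $m_2(t)=t$ and $m_j(t)=m_{j-1}(t^2-2)$ for $3\le j\le n-1$, except that
$m_{n-1}(t)=m_{n-2}(t^2+2)$ if $D$ is semidihedral. Define $q_n=m_2m_3\cdots m_{n-1}$.
\end{dfn}

For $j\ge3$, the polynomial $m_j$ is Eisenstein of degree $2^{j-2}$. The roots of $m_j$ are the numbers
$\xi+\xi^{-1}$ with $\xi$ a root of unity of order $2^j$, except that those of $m_{n-1}$ are the $\xi-\xi^{-1}$ in the
semidihedral case. In particular $q_n$ has distinct roots, and
\begin{equation}
\label{eq:q}
q_n\equiv t^{2^{n-2}-1}\pmod 2,\qquad q_n(0)=0,\qquad q_n(2W)\subseteq2^{n-2}W.
\end{equation}

\begin{lemma}
\label{lem:WD}
The rings $W[[t]]/(q_n)$ and $W[[t]]/(t\,q_n,2\,q_n)$ are subquotient rings of $WD$. The first is a complete
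intersection and the second is not.
\end{lemma}

\begin{proof}
Let $\sigma\in D$ have order $2^{n-1}$. Put $s=\sigma+\sigma^{2^{n-2}-1}$ if $D$ is semidihedral, and
$s=\sigma+\sigma^{-1}$ otherwise. The values of $s$ under the linear characters of $\langle\sigma\rangle$ are $\pm2$
and the roots of $q_n$. Hence $W[s]\cong W[t]/((t^2-4)q_n)\cong W[[t]]/((t^2-4)q_n)$, and this ring maps onto both of the
given ones. The first is a hypersurface. The second has dimension $1$, and its maximal ideal annihilates the
non-zero element $q_n$, so it is not Cohen--Macaulay.
\end{proof}

Let $\sigma\in D$ have maximal order, and let $\chi$ denote irreducible characters of $B$. The following results are
due to Brauer \cite[Sect. VII]{brIV}, \cite{brauer} and Olsson \cite{olsson}. They are the same facts as are
quoted in \cite[Sects. 5 and 6]{bl}.
\begin{enumerate}
\item[(C1)] If $n\le3$, all $d^{\,\sigma}_{\chi\varphi}$ lie in $\{0,\pm1\}$.
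\item[(C2)] Let $n\ge4$. The characters of height $0$ and $n-2$ take values in $W$. We have
$d^{\,\sigma}_{\chi\varphi}\in\{0,\pm1\}$ in height $0$, and $d^{\,\sigma}_{\chi\varphi}=0$ in height $n-2$.
\item[(C3)] Let $n\ge4$. There is a $\varphi$ such that $\chi\mapsto\nu_\chi:=d^{\,\sigma}_{\chi\varphi}$ is a bijection
from the characters of height $1$ onto the roots of $q_n$.
\end{enumerate}
We also need the linear relations among the rows of the decomposition matrix. They can be checked at sight in the
Appendix.
\begin{enumerate}
\item[(C4)] Let $n\ge4$. The characters of height $0$, suitably ordered and multiplied by signs, give
$\theta_1,\dots,\theta_4$ such that
$$\theta_1^0+\theta_2^0=\mu=-\theta_3^0-\theta_4^0,$$
and $\theta_1^0,\dots,\theta_l^0$ is a $\mathbb Z$-basis of the virtual Brauer characters of $B$. Unless $D$ is
dihedral and $l=3$, we have $\theta_1^0+\theta_3^0=\eta^0$, where $\eta=0$ if $l=2$, and $\pm\eta$ is an irreducible
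character of height $n-2$ if $l=3$.
\end{enumerate}

\begin{lemma}
\label{lem:max}
If $n\le3$, then $B$ has no maximally ordinary module. If $n\ge4$, an indecomposable $B$-module with stable
endomorphism ring $k$ is maximally ordinary if and only if its Brauer character is $\mu$.
\end{lemma}

\begin{proof}
By (C1) and (C2), a character as in Definition \ref{def:max} exists only for $n\ge4$, and it has height $1$.
Conversely, let $n\ge4$ and choose $\chi$ of height $1$ with $\nu_\chi$ irrational. The elements of maximal order in $D$ are
the odd powers $\sigma^r$. By \eqref{eq:gdn}, $d^{\,\sigma^r}_{\chi\varphi}$ is an algebraic conjugate of $\nu_\chi$,
so it is irrational too.
\end{proof}

\begin{lemma}
\label{lem:z}
Let $n\ge4$. There is an element $z\in Z(A)$ such that $\omega_\chi(z)\in2W$ in height $0$, $\omega_\chi(z)=\nu_\chi$ in
height $1$, and $\omega_\chi(z)=0$ in height $n-2$. Moreover, each $\chi$ of height $1$ takes values in
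$F(\nu_\chi)$, whose valuation ring is $W[\nu_\chi]$.
\end{lemma}

\begin{proof}
Take $\varphi$ as in (C3). The number $c=\mu(1)/[G:\langle\sigma\rangle]$ is a unit of $W$, by the definition of height.
Let $z$ be the component in $A$ of the central element
$$c\sum_{g\in G/\langle\sigma\rangle}g\,\sigma f_\varphi\,g^{-1}.$$
By \eqref{eq:gdn}, $\omega_\chi(z)=d^{\,\sigma}_{\chi\varphi}\,\mu(1)/\chi(1)$. The first assertion now follows from (C2) and (C3).

A Galois conjugate over $F(\nu_\chi)$ of a character $\chi$ of height $1$ again has Brauer character $\mu$ and takes the value $\nu_\chi$ on
$\sigma f_\varphi$. By (C3) it equals $\chi$. Finally, $\nu_\chi$ is zero or a root of an Eisenstein polynomial.
\end{proof}

\section{Universal deformation rings}
\label{s:udr}

Assume Hypothesis \ref{hyp} and $n\ge4$. We regard $B$-modules as representations of $Q$. Every path of
positive length from a vertex to itself acts nilpotently. It therefore acts as zero if the space at that vertex is
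one-dimensional.

\begin{prop}
\label{prop:list}
Part {\rm(a)} of Theorem $\ref{thm:main}$ holds. The maximally ordinary modules have endomorphism ring $k$, and they are
the following.
\begin{enumerate}
\item[(i)] In types $1$--$4$: the representations with Brauer character $\mu$ in which the loops act as $0$ and, for each pair
$\alpha_i,\beta_i$ in the table, one of the two acts as $1$ and the other as $0$.
\item[(ii)] In type $5$: the uniserial modules with composition factors $S_1,S_0,S_0$, in this or the reverse order.
\item[(iii)] In type $6$: the uniserial modules with composition factors $S_i,S_0,S_j,S_0$, in this or the reverse order,
where $\{i,j\}=\{1,2\}$.
\end{enumerate}
\end{prop}

\begin{proof}
A $B$-module with endomorphism ring $k$ is not projective, so its stable endomorphism ring is $k$. If its Brauer character is
$\mu$, it is maximally ordinary by Lemma \ref{lem:max}. Conversely, let $V$ be maximally ordinary, so that its Brauer character is $\mu$.

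In types 1--4, the loops and the products $\alpha_i\beta_i$ act on $V$ as zero. Since $V$ is indecomposable, rescaling bases puts
it in the form (i), and $\End_{kG}(V)=k$.

In types 5 and 6, we first show that $\End_{kG}(V)=k$. It suffices to show that every composite of homomorphisms
$V\to kQ/I\to V$ is zero. Let $x\in kQ$ represent an element in the image of the first map. As $V$ has length at most $4$, we have
$\gamma x\in I$ for all paths $\gamma$ of length $4$. Call a path \emph{allowed} if it has no excluded subpath. Suppose that an allowed path
$\delta$ of length at most $3$ occurs in $x$. Every allowed path can be continued to a longer one, so some $\gamma\delta$ with $\gamma$ of length
$4$ is allowed. This path has length at most $7$ and occurs in $\gamma x\in I$, contrary to (E2). Hence each path occurring in $x$ has length
at least $4$ or has an excluded subpath. All such paths annihilate $V$; for $\rho^2$ this holds because $\dim e_0V=2$. So $xV=0$, and the
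composite is zero.

It follows that $S_0$ does not occur in both the top and the socle of $V$. Suppose it does not occur in the top, so that $e_0V$ is spanned by the
images of the arrows. Let $u_i$ span $e_iV$ for $i\neq0$. In type 5, $\alpha_1u_1$ and $\rho\alpha_1u_1$ form a basis of $e_0V$, since $\rho$ is nilpotent,
and $\beta_1$ kills both. In type 6, $\alpha_1u_1$ and $\alpha_2u_2$ form a basis of $e_0V$. We have $\beta_i\alpha_iu_i=0$, and we may write
$\beta_2\alpha_1u_1=c_1u_2$ and $\beta_1\alpha_2u_2=c_2u_1$. Nilpotence gives $c_1c_2=0$, and the $c_i$ are not both zero as $V$ is indecomposable.
In either type $V$ is as in (ii) or (iii), and it is determined by its composition series. If $S_0$ does not occur in the socle, apply the same
argument to the transposed representation.

Now let $[\mu:S]=1$. Lemma \ref{lem:lattice}, applied to $B$ and to the dual block, gives modules with Brauer character $\mu$ and with top $S$, respectively
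socle $S$. Any such module has endomorphism ring $k$, so it appears in (i)--(iii). These lists contain exactly one module with top $S$ and one with socle $S$,
and each of their members arises in this way for some $S$. This proves existence and uniqueness.
\end{proof}

\begin{lemma}
\label{lem:ext}
If $V=V_S$, then $\dim_k\Ext^1_{kG}(V,V)\le1$.
\end{lemma}

\begin{proof}
Let $M$ be a lift of $V$ over $k[\epsilon]$. We find a basis of $M$ in which the arrows differ from those of $V$ by $c\epsilon$ in certain fixed matrix
entries, for a single scalar $c\in k$.

In types 1--4, choose bases so that the arrows acting as $1$ on $V$ act as $1$ on $M$. The other arrows act by elements of $k\epsilon$.
In types 1 and 2 there is only one other arrow. In type 3, (E1) shows that $\rho=\rho'$ and that the remaining arrow is zero. In type 4, (E1) shows that $\rho=0$
and that the two remaining arrows are equal.

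In types 5 and 6 we may assume $S=S_1$. As $M$ has length at most $8$, (E2) shows that the $\alpha_i\beta_i\alpha_i$, and $\rho^2$ in type 5, act as zero.
Each $\alpha_i$ is non-zero on $V$ and hence injective on $e_iM$. Thus all excluded paths act as zero. If $u$ generates $e_1M$, then $M$ has the $k[\epsilon]$-basis
$$u,\ \alpha_1u,\ \rho\alpha_1u\quad\text{(type 5)},\qquad
u,\ \alpha_1u,\ \beta_2\alpha_1u,\ \alpha_2\beta_2\alpha_1u\quad\text{(type 6)}.$$
Each arrow sends each basis vector to the next one or to zero, except that $\beta_1$ sends the last one to some $c\epsilon u$.
\end{proof}

The next result supplies the relations in the deformation ring.

\begin{prop}
\label{prop:vanish}
Let $U$ be a lift of $V=V_S$ over any $R$. Let $y\in Z(A)$ satisfy $\omega_\chi(y)\in2^{n-1}W$ for $\chi$ of height $0$, and $\omega_\chi(y)=0$ for $\chi$ of positive height.
Then $\omega_U(y)=0$.
\end{prop}

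\begin{proof}
Let $K$ be the kernel of $\omega_U$ on $Z(A)$. By (C4), there are additive maps $\lambda,\lambda'$ from virtual Brauer characters to $\mathbb Z$ whose values on
$(\theta_1^0,\dots,\theta_4^0)$ are
$$\lambda:\ (0,1,0,-1),\qquad\lambda':\ (1,0,-1,0).$$
Both take the value $1$ on $\mu$. Lemma \ref{lem:trace}(b), with $\lambda$ for $i=1,3$ and $\lambda'$ for $i=2,4$, shows that $\hat\theta_i\in K$ for all $i$.

Every generalized character $\theta$ satisfies $\theta(g)\equiv\theta(g_{2'})$ modulo the maximal ideal, where $g_{2'}$ is the $2$-regular part of $g$.
So if $\theta$ is $W$-valued and $\theta^0=0$, then $\frac12\hat\theta\in WG$. In particular
$$w=\tfrac12(\hat\theta_1+\hat\theta_2+\hat\theta_3+\hat\theta_4)\in Z(A).$$

\medskip
\textit{Claim $1$.} Suppose $l=2$ or $D$ is not dihedral. Then $K$ contains
$$w_1=\tfrac12(\hat\theta_1+\hat\theta_3-\hat\eta),\qquad w_2=\tfrac12(\hat\theta_2+\hat\theta_4+\hat\eta),\qquad w=w_1+w_2.$$

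\textit{Proof of Claim $1$.} By (C2) and (C4), $w_1$ and $w_2$ lie in $Z(A)$. The map $\lambda$ vanishes on $\theta_1^0,\theta_3^0,\eta^0$, and $\lambda'$ vanishes on
$\theta_2^0,\theta_4^0,\eta^0$. Apply Lemma \ref{lem:trace}(b).

\medskip
\textit{Claim $2$.} If $D$ is dihedral and $l=3$, then $w\in K$.

\smallskip
\textit{Proof of Claim $2$.} We use (E3) and the rows of the Appendix. In type 1, the characters of height $0$ containing $V=S_0$ are $\theta_2$ and $-\theta_4$, and each of them
contains $S_0$ and $S_1$ once. They therefore restrict to $W$-algebra homomorphisms from the local ring $e_1Ae_1$ to $W$, and any two such homomorphisms agree modulo $2$.
By \eqref{eq:hat}, the element $x=\frac12(\hat\theta_2+\hat\theta_4)e_1$ lies in $A$. Every irreducible character takes the same value on $x$ as on $we_0$. Since $e_1U=0$,
Lemma \ref{lem:trace}(a) gives
$$\omega_U(w)=\tr_U(we_0)=\tr_U(x)=0.$$

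In types 2 and 6, $V$ is uniserial. Let $h\in A$ be a product of lifts of the arrows on the path from its top to its socle. This path meets $0$ and $1$ in type 2, and it meets
$1$ and $2$ in type 6. Only one character $\psi$ of height $0$ contains both of these simple modules, and $\psi^0=S_0+S_1+S_2$. Hence $wh=\pm\frac12\hat\psi h$.
Put $L=L(\psi,S_2)$ in type 2 and $L=L(\psi,S)$ in type 6. We check the two hypotheses of Lemma \ref{lem:schur}.

First, $\Hom_{kG}(L/2L,V)=0$. In type 2 the top of $L/2L$ does not occur in $V$. In type 6 a non-zero map would be onto, but $L/2L$ is shorter than $V$.
Second, $h$ annihilates $L/2L$. This module is multiplicity free, so it is annihilated by every path which visits a vertex twice. In type 6, $h$ visits $0$ twice.
In type 2, (E3) now shows that all paths of length $2$ act as zero, and the arrow $h$ starts at a vertex which does not occur in the top.

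Therefore $\omega_U(w)\,hU=0$. As $hV\ne0$, the set $hU$ contains a member of an $R$-basis of $U$. So $\omega_U(w)=0$, which proves Claim 2.

\medskip
Now consider $y$. For $\chi$ of height $0$, the $2$-part of $|G|/\chi(1)$ is $2^n$. Thus $y=\frac12\sum_iu_i\hat\theta_i$ with $u_i\in W$. Since $y\in WG$, the function
$\sum_iu_i\theta_i$ maps $WG$ into $2W$. Evaluating it on the $e_j$ shows that $\sum_iu_i\theta_i^0$ has all its multiplicities in $2W$. By (C4), this sum equals
$$(u_1-u_3)\theta_1^0+(u_2-u_4)\theta_2^0\quad\text{if $l=2$},\qquad\sum_{i=1}^3(u_i-u_4)\theta_i^0\quad\text{if $l=3$},$$
so the displayed coefficients lie in $2W$. Modulo the $W$-span of the $\hat\theta_i$, it follows that $y\equiv u_1w_1+u_2w_2$ if $l=2$, and $y\equiv u_4w$ if $l=3$. In both cases $y\in K$.
\end{proof}

\begin{proof}[Proof of Theorem $\ref{thm:main}$]
Some simple module occurs exactly once in $\mu$. Hence Lemma \ref{lem:max} and Proposition \ref{prop:list} give the existence statement and part (a).
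Part (c) will follow from (b) and Lemma \ref{lem:WD}.

To prove (b), we may assume $V=V_S$, after passing to $V^*$ and the dual block if necessary. Let $U$ be the universal lift over $R=R(G,V)$, let $\m$ be the maximal ideal of $R$, and let $z$ be as in
Lemma \ref{lem:z}. For each $\chi$ of height $1$, the lattice $L(\chi,S)$ over $W[\nu_\chi]$ reduces to $V$, by the uniqueness in (a). We obtain local homomorphisms
$$\pi_\chi:R\to W[\nu_\chi],\qquad \pi_\chi(\omega_U(z))=\nu_\chi.$$
Choose $\chi$ with $m_{n-1}(\nu_\chi)=0$. Since $n\ge4$, the ring $W[\nu_\chi]$ is ramified over $W$, with uniformizer $\nu_\chi$. Hence $\omega_U(z)$ lies in $\m$ but not in $(\m^2,2)$.
By Lemma \ref{lem:ext} it spans $\m/(\m^2,2)$. So $t\mapsto\omega_U(z)$ defines a surjection $W[[t]]\to R$. Let $\mathfrak a$ be its kernel.

Applying the $\pi_\chi$, we see from (C3) that the elements of $\mathfrak a$ vanish at all roots of $q_n$. These roots are distinct, so Weierstrass division gives $\mathfrak a\subseteq(q_n)$.
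On the other hand, by Lemma \ref{lem:z} and \eqref{eq:q}, both $z\,q_n(z)$ and $2\,q_n(z)$ satisfy the hypothesis of Proposition \ref{prop:vanish}. Thus $t\,q_n$ and $2\,q_n$ lie in $\mathfrak a$.

This proves \eqref{eq:sandwich}. Since $(q_n)/(t\,q_n,2\,q_n)\cong k$, the ideal $\mathfrak a$ is $(q_n)$ or $(t\,q_n,2\,q_n)$. The corresponding rings $R/2R$ are given by \eqref{eq:q}.
\end{proof}

\begin{rem}
The theorem reduces the choice between (i) and (ii) to the length of $R/2R$. As a supplement to it, Bleher \cite[Lemma 6.4 and Thm. 6.6]{bl} describes this choice in terms of $3$-tubes, and also treats the modules
of height $1$ for $n=3$, which are not maximally ordinary. In particular, she shows that (ii) holds for dihedral and (i) for generalized quaternion defect groups. We neither use nor reprove these supplements.
\end{rem}

\section*{Appendix: Decomposition matrices in the form (C4)}

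The table rewrites the decomposition matrices of \cite[pp. 294--306]{erd} in the labeling of Section \ref{s:tame}; see also \cite[Sect. 2]{macgregor}. A string $abc$ stands for
$aS_0+bS_1+cS_2$. If $l=3$ and $D$ is not dihedral, the last entry is, up to sign, the Brauer character of an irreducible character of height $n-2$.
$$\begin{array}{clrrrrrr}
\text{type}&&\theta_1^0&\theta_2^0&\theta_3^0&\theta_4^0&\mu&\theta_1^0+\theta_3^0\\ \hline
1&\text{quiver }2\mathcal B&-01&11&01&-11&10&0\\
1&\SD(3\mathcal B)_2&-010&110&-111&011&100&-121\\
1&\text{other }3\mathcal B,\text{ and }3\mathcal D&-010&110&011&-111&100&001\\
1&\SD(3\mathcal C)_{2,1}&-010&110&-101&001&100&-111\\
2&&100&010&-111&001&110&-011\\
3&&10&01&-10&-01&11&0\\
4&&010&101&-110&-001&111&-100\\
5&&10&11&-10&-11&21&0\\
6&&100&111&-101&-110&211&-001
\end{array}$$

\end{document}
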